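\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ev}{\mathbf{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cE}{\mathcal{E}}

\title{Localization of noise on transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spectrum of a random walk in a weak random environment on a large
transitive graph fluctuates as a Gaussian noise. Cheliotis and Vir\'ag
showed that among regular trees only the integers localize this noise,
and asked which other graphs do. We show that on every other transitive
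limit graph the noise has long-range correlations. This holds for
exchangeable environments, for almost every covariance of the
environment, and for all nondegenerate invariant environments that
satisfy their assumptions. In contrast, degenerate environments can
localize the noise even on nonamenable graphs.
\end{abstract}

\section{Introduction}

Weak disorder affects the line differently from larger graphs. The
best known instance concerns eigenvectors: a small i.i.d.\ potential
localizes them on the integers, while on a regular tree of degree at
least three extended states survive \cite{Klein}.

Cheliotis and Vir\'ag \cite{CV} found a counterpart for the
fluctuations of eigenvalues. They perturbed simple random walk on finite
transitive graphs by a weak random environment, and obtained a Gaussian
noise in the spectrum. When the graphs converge to the $d$-regular tree,
they computed its covariance kernel. The kernel is concentrated on the
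diagonal for $d=2$ and has a density for $d\ge3$. Their Question~1 asks
which natural sequences of graphs give localized noise.

In this paper we extend their dichotomy from trees to all transitive
limit graphs. For the natural environments the answer to the question is
that only cycles do.

\bigskip

{\bf Assumptions.} $G$ is an infinite, connected, vertex-transitive
simple graph of degree $d$, with a marked vertex $o$, and $M$ is the
transition matrix of its simple random walk. The environment $B$ is a
random matrix with independent rows, each of which sums to zero. We have
$B_{u,v}=0$ unless $u\sim v$. For $u\sim v$, the entry $B_{u,v}$ has mean
$0$ and variance $1$, and $|B_{u,v}|\le c_1$. The law of $B$ is invariant
under a transitive group $\Gamma\subset\Aut(G)$ that is unimodular:
\begin{equation}\label{mtp}
\sum_v F(o,v)=\sum_v F(v,o)\qquad\text{for all $\Gamma$-invariant }F\ge0.
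\end{equation}

\bigskip

Let $G_n$ be finite graphs carrying environments with independent rows.
We write $G_n\to G$ if, for each $r$ and all large $n$, every ball of
radius $r$ in $G_n$ is isomorphic to the ball around $o$ in $G$ by a map
that matches the laws of the rows. For such limits \eqref{mtp} is
automatic when $\Gamma$ consists of all automorphisms preserving the law
of $B$; see \cite{AL}.

In \cite{CV} it is further assumed that
\begin{equation}\label{orbit}
\text{row $u$ of $B$ sums to zero over each orbit of the stabilizer of
$u$ in $\Aut(G)$.}
\end{equation}
As observed there, this implies
\begin{equation}\label{diag}
(BM^k)_{o,o}=0\quad\text{a.s.\ for all }k\ge0.
\end{equation}
We do not require either condition. Put $\kappa=2$ if \eqref{diag} holds
and $\kappa=1$ otherwise. The noise will appear at order $\eps^\kappa$.

Let $\cE$ be the spectral resolution of $M$. For $\phi\in C^1(\R)$, let
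$\phi[x,y]=(\phi(x)-\phi(y))/(x-y)$, extended continuously to $x=y$, and
define the symmetric random matrix
\begin{equation}\label{Y}
Y(\phi)_{u,v}=\iint\phi[x,y]\,(B\cE(dx))_{u,v}\,(B\cE(dy))_{v,u}.
\end{equation}
Set
$$
\beta(\phi,\psi)=
\begin{cases}
\ev\big[(B\phi(M))_{o,o}\,(B\psi(M))_{o,o}\big],&\kappa=1,\\[2pt]
\frac12\sum_v\ev\big[Y(\phi)_{o,v}\,Y(\psi)_{o,v}\big],&\kappa=2.
\end{cases}
$$
Our first theorem is a routine variant of Theorems 1 and 2 of \cite{CV},
where $\eps\to0$ is taken before $n\to\infty$. It identifies the noise in
the present generality.

\begin{theorem}[Normality]\label{normal}
Let $G_n\to G$, and let $\eps_n\downarrow0$ at any rate. Jointly for real
polynomials $f$, the variables
$$
\frac{\Tr f(M+\eps_nB)-\ev\Tr f(M+\eps_nB)}{\eps_n^\kappa\,|G_n|^{1/2}},
$$
computed on $G_n$, converge in law to centered Gaussian variables $T(f)$
with $\ev[T(f)T(g)]=\beta(f',g')$.
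\end{theorem}

By Lemma \ref{cont} below, $\beta$ is given by a distribution on $\R^2$,
the covariance kernel, which we also denote by $\beta$. For $G=\Z$ it is
\begin{equation}\label{Z}
\beta_\Z(\phi,\psi)=\frac8\pi\int_{-1}^1\phi_{\rm odd}(x)\,
\psi_{\rm odd}(x)\sqrt{1-x^2}\,dx,
\end{equation}
where $\phi_{\rm odd}$ is the odd part of $\phi$. We call the noise
\emph{localized} if $\beta$ is supported on $\{x^2=y^2\}$. On a bipartite
graph this says that the kernel of \cite{CV}, which is written in the
variable $x^2$, is supported on the diagonal. No regularity along the
diagonal is required.

Let $C$ be the $d\times d$ covariance matrix of $(B_{o,v})_{v\sim o}$.
The environment is \emph{nondegenerate} if $C$ has rank $d-1$, so that
stochasticity is the only linear constraint on a row. It is
\emph{positive} if for all $u\sim v$ the signed measure
$$
\sigma_{u,v}(A)=\ev\big[B_{u,v}\,(B\cE(A))_{u,v}\big]
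$$
is nonnegative. Our main result is the following.

\begin{theorem}[Transitive limits]\label{main}
For a nondegenerate positive environment, the noise is localized if and
only if $G=\Z$.
\end{theorem}

Positivity is automatic in the cases of most interest, and for a generic
covariance neither hypothesis is needed.

\begin{corollary}\label{cor}
Let $G\ne\Z$. The noise is not localized in any of the following cases.
\begin{itemize}
\item[(a)] $B$ is nondegenerate, satisfies \eqref{orbit}, and has an
$\Aut(G)$-invariant law.
\item[(b)] $B$ is nondegenerate and the entries of a row are pairwise
nonpositively correlated. This includes every environment with
exchangeable rows.
\item[(c)] $C$ lies outside a proper algebraic subset, depending only on
$G$ and $\Gamma$, of the convex set of covariance matrices allowed by the
Assumptions. This subset has relative Lebesgue measure zero.
\end{itemize}
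\end{corollary}

For example, the noise is not localized for exchangeable environments on
the tori $(\Z/n\Z)^k$ with $k\ge2$, on ladders, or on any convergent
sequence of Cayley graphs of fixed degree $d\ge3$ and growing size.

We next allow degenerate environments. Let $\rho=\|M\|$. The measure
$\sigma=\sum_{v\sim o}\sigma_{o,v}$ is the expected spectral measure of
row $o$ of $B$, so it is always nonnegative. We say that $B$
\emph{reaches the edge} if $\rho$ or $-\rho$ is in its support. The graph
$G$ is \emph{1-walk-regular} if, for every $k$, $M^k_{u,v}$ is the same
for all edges $uv$. Edge-transitive graphs have this property.

Let $\Z[m]$ be the graph on $\Z\times\{1,\dots,m\}$ in which $(n,i)$ and
$(n',i')$ are adjacent when $|n-n'|=1$. An environment on it is
\emph{lifted} if $B_{u,v}=\pm\eta_u$ for some random variables $\eta_u$,
where the sign is that of the step from $u$ to $v$ in the first
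coordinate.

\begin{theorem}[Environments reaching the edge]\label{edge}
Assume that $B$ reaches the edge.
\begin{itemize}
\item[(a)] If $G$ does not have linear volume growth and $B$ is positive,
then the noise is not localized.
\item[(b)] If $G$ has linear growth and is 1-walk-regular, then the noise
is localized if and only if $G=\Z[m]$ for some $m$ and $B$ is lifted. In
that case $\beta=m\beta_\Z$.
\end{itemize}
\end{theorem}

Some hypothesis of this kind is necessary. Under the assumptions of
\cite{CV} alone, the dichotomy fails.

\begin{theorem}[Degenerate examples]\label{example}
Let $\Lambda$ be an infinite connected local limit of finite transitive
graphs of fixed degree. There are finite transitive graphs $G_n\to G$
with positive environments satisfying \eqref{orbit}, such that $G$ is
quasi-isometric to $\Z\times\Lambda$ and $\beta$ is a rescaled copy of
$\beta_\Z$.
\end{theorem}

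Theorem \ref{edge}(b) does not use positivity, but our proof of part (a)
does. We therefore leave the following open.

\begin{question}
Can positivity be dropped from Theorem \ref{main} for every covariance,
and not just for almost every one?
\end{question}

Explicit Green functions, on which the calculation for trees rests, are
not available here. Instead we show that localization forces an
inequality between moments of $\beta$, and we test it at the edge of the
spectrum. When the growth is superlinear, the inequality bounds the
moments of $\sigma$ by a tail of their own convolution square. This makes
them decay too fast for $B$ to reach the edge. When the growth is linear,
we split the noise into a copy of the noise of $\Z$ and a part with a
continuous kernel, and the second part has to vanish. Theorems
\ref{normal}, \ref{edge}, \ref{main} and \ref{example} are proved in
Sections \ref{s.normal}, \ref{s.super}--\ref{s.linear}, \ref{s.main} and
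\ref{s.example} respectively.

The closest earlier work is \cite{CV}. The second order expansion, the
covariance formula for $\kappa=2$ and formula \eqref{Z} are due to its
authors. We are not aware of later progress on their question. Central
limit theorems for traces at fixed disorder are known for
one-dimensional Schr\"odinger operators; see \cite{PS}. The principle
that a heavy-tailed sequence cannot be much smaller than its convolution
square goes back to Rudin \cite{Ru} and Foss and Korshunov \cite{FK}.
Lemma \ref{sequence} is an elementary variant of it.

\section{Asymptotic normality}\label{s.normal}

Throughout, we write $X_k=BM^k$ and $Y_n=Y(x^{n+1})$, so that
\begin{equation}\label{Yn}
(Y_n)_{u,v}=\sum_{i+j=n}(X_i)_{u,v}(X_j)_{v,u}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{normal}]
By linearity it is enough to treat a single polynomial $f$. Expand
$f(M+\eps B)_{u,u}=\sum_k\eps^kZ_k(u)$. The variables $Z_k(u)$ are
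uniformly bounded, and depend only on the rows within distance $\deg f$
of $u$. Hence $\sum_uZ_k(u)$ has variance $O(|G_n|)$, and the terms with
$k>\kappa$ do not affect the limit. Cyclicity of the trace gives
$$
\sum_uZ_1(u)=\sum_u(Bf'(M))_{u,u},\qquad
\sum_uZ_2(u)=\frac12\sum_{u,v}Y(f')_{u,v}.
$$
For large $n$, the summands attached to a given $u$ have the same law as
in $G$.

If $\kappa=1$, the first sum has i.i.d.\ centered terms of variance
$\beta(f',f')$, and we are done. If $\kappa=2$, the first sum and the
diagonal terms of the second vanish for large $n$. For $u\ne v$, the
variable $Y(f')_{u,v}$ is bilinear in rows $u$ and $v$. So these variables
are centered, and they are uncorrelated for distinct unordered pairs.
The variance of the second sum is therefore $|G_n|\beta(f',f')$. If this
is zero there is nothing more to prove. Otherwise we have a sum of
$|G_n|$ bounded variables $\frac12\sum_vY(f')_{u,v}$, with a dependency
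graph of bounded degree and variance of order $|G_n|$. Such sums are
asymptotically normal \cite{CS}.
\end{proof}

\section{Properties of the kernel $\beta$}\label{s.kernel}

In this section we show that $\beta$ is a distribution, and derive the
moment inequality that localization imposes on it. For random matrices
$P,R$ put
$$
\langle P,R\rangle=\sum_v\ev[P_{o,v}R_{o,v}],\qquad
\|P\|_*^2=\langle P,P\rangle.
$$
If the joint law of $P$ and $R$ is $\Gamma$-invariant and their norms are
finite, then \eqref{mtp} gives $\langle P,R\rangle=\langle P^T,R^T\rangle$.
Let $Y(\phi;P,R)$ be defined by \eqref{Y}, with the first $B$ replaced by
$P$ and the second by $R$.

\begin{lemma}\label{cont}
Suppose that the entries of $P$ and $R$ are uniformly bounded and vanish
beyond a fixed distance from the diagonal. Then
$\|Y(\phi;P,R)\|_*\le c\sup_{[-1,1]}|\phi'|$, where $c$ does not depend
on $\phi$.
\end{lemma}

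\begin{proof}
The operator $\Phi=\iint\phi[x,y]\,\cE(dx)\otimes\cE(dy)$ on
$\ell^2(G\times G)$ has norm at most $\sup_{[-1,1]}|\phi'|$, and
$$
Y(\phi;P,R)_{o,v}=\sum_{w,w'}P_{o,w}R_{v,w'}\,\Phi_{(w,o),(v,w')}.
$$
The sum has a bounded number of nonzero terms. Apply the Cauchy--Schwarz
inequality and sum over $v$. What remains is a constant times the squared
norms of boundedly many rows of $\Phi$.
\end{proof}

Thus $\beta(\phi,\phi)\le c\sup_{[-1,1]}|\phi'|^2$ when $\kappa=2$.
Clearly $\beta(\phi,\phi)\le c\sup_{[-1,1]}|\phi|^2$ when $\kappa=1$. In
both cases the Schwartz kernel theorem represents $\beta$ by a
distribution supported in $[-1,1]^2$.

\begin{lemma}\label{moment}
If the noise is localized, then $\kappa=2$ and
\begin{equation}\label{ineq}
\|Y_n\|_*^2\ge\langle Y_{2n},Y_0\rangle\qquad\text{for all even }n.
\end{equation}
\end{lemma}

\begin{proof}
Fix an even $n$ and $s\in\{0,1\}$. Extend $\beta$ bilinearly to complex
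functions, and for real $t$ put
$$
F(t)=\beta\big(x^se^{itx^n},x^se^{-itx^n}\big)
=\beta\big((xy)^se^{it(x^n-y^n)}\big).
$$
Since the two arguments are conjugate, $F\ge0$. A compactly supported
distribution has a finite order $N$, and it annihilates every smooth
function whose derivatives of order at most $N$ vanish on its support
\cite[Theorem 2.3.3]{Ho}. As $x^n-y^n$ vanishes on the support of
$\beta$, we may replace the exponential by its Taylor polynomial of
degree $N$. So $F$ is a polynomial. Its coefficient of $t^2$ is
$$
\gamma=\beta(x^{n+s},x^{n+s})-\beta(x^{2n+s},x^s).
$$

Suppose that $\kappa=1$. Then $F$ is bounded, so $\gamma=0$. Also
$\beta(\cdot,x^s)=0$, because $B_{o,o}=0$ and
$(BM)_{o,o}=d^{-1}\sum_vB_{o,v}=0$. Hence $\ev(BM^{n+s})_{o,o}^2=0$ for
all even $n$ and both $s$. This is \eqref{diag}, a contradiction.

So $\kappa=2$, and $0\le F(t)\le c(1+t^2)$ by Lemma \ref{cont}. Therefore
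$F$ has degree at most two and $\gamma\ge0$. The case $s=1$ is
\eqref{ineq}.
\end{proof}

We now bound the right side of \eqref{ineq} from below. Let
$$
a_n^2=\|X_n\|_*^2=\int x^{2n}\,d\sigma(x).
$$

\begin{lemma}\label{lower}
If $B$ is positive, then $\langle Y_{2n},Y_0\rangle\ge a_n^2/2$.
\end{lemma}

\begin{proof}
We have $(Y_0)_{o,v}=B_{o,v}B_{v,o}$. By independence of the rows,
$$
\langle Y_{2n},Y_0\rangle=\sum_{v\sim o}\iint
\frac{x^{2n+1}-y^{2n+1}}{x-y}\,d\sigma_{o,v}(x)\,d\sigma_{v,o}(y).
$$
If $xy\ge0$, the integrand is at least $x^{2n}$. If $xy<0$, it equals
$(|x|^{2n+1}+|y|^{2n+1})/(|x|+|y|)$, which is at least
$\max(|x|,|y|)^{2n}/2$. Each $\sigma_{v,o}$ has mass $\ev B_{v,o}^2=1$, so
the claim follows.
\end{proof}

Let $p_k=M^k_{o,o}$, and let $\mu$ be the spectral measure of $M$ at $o$.
Let $C_0$ be the orthogonal projection onto the vectors of sum zero
indexed by the neighbors of $o$. Taking traces over these neighbors, we
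have
\begin{equation}\label{trace}
a_k^2=\Tr(CM^{2k}),\qquad
\Tr(C_0M^{2k})=d\,(p_{2k}-p_{2k+2})=d\int x^{2k}(1-x^2)\,d\mu.
\end{equation}

\begin{lemma}\label{reach}
A nondegenerate environment reaches the edge.
\end{lemma}

\begin{proof}
Here $C\ge cC_0$ for some $c>0$. The support of $\mu$ contains $\rho$ or
$-\rho$. Moreover $\mu$ has no atom at $\pm1$, since $p_{2k}\to0$ on an
infinite graph. So \eqref{trace} gives $a_k^{1/k}\to\rho$.
\end{proof}

\section{Graphs of superlinear growth}\label{s.super}

Here we prove Theorem \ref{edge}(a). We use the following known facts
about an infinite, connected, locally finite transitive graph.
\begin{itemize}
\item Either it has linear growth, or its balls of radius $r$ have at
least $cr^2$ vertices \cite[Theorem 5.11]{Wo}.
\item In the second case, $p_{2k}=O(1/k)$; see \cite[Section 14]{Wo} or
\cite{LO}.
\item In the first case, it has two ends \cite{IS} and an automorphism
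with finitely many orbits \cite{JW}.
\end{itemize}
Define
$$
q_n=\sup_{u,v}\big(\ev(X_n)_{u,v}^2\big)^{1/2}\le a_n.
$$
The next lemma is the only place where growth enters. On $\Z$ it just
fails, since there $q_n$ is of order $1/n$.

\begin{lemma}\label{decay}
If $G$ does not have linear growth, then $\sum_n\rho^{-n}q_n<\infty$. If
in addition $B$ reaches the edge, then $q_n=o(a_n)$.
\end{lemma}

\begin{proof}
Let $b_u$ be row $u$ of $B$. Since
$(X_{i+j})_{u,v}=(M^ib_u)\cdot(M^j\delta_v)$ and $C\le dC_0$,
formula \eqref{trace} gives
\begin{equation}\label{qbound}
q_{i+j}\le a_i\sqrt{p_{2j}},\qquad a_i^2\le d^2(p_{2i}-p_{2i+2}).
\end{equation}

Suppose first that $\rho=1$. The differences $p_{2i}-p_{2i+2}$ are
nonincreasing and $p_{2i}=O(1/i)$, so they are $O(i^{-2})$. Taking $i$ and
$j$ close to $n/2$ in \eqref{qbound} gives $q_n=O(n^{-3/2})$.

Suppose next that $\rho<1$. By \eqref{qbound}, both $q_{2j}$ and
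$q_{2j+1}$ are at most $dp_{2j}$. So it is enough to know that
$\sum_k\rho^{-k}p_k<\infty$. This is due to Guivarc'h for groups, see
\cite[Section 7]{Wo}, and we recall the argument. On an infinite,
connected, locally finite graph there is a positive solution of
$M\varphi=\rho\varphi$. If the series diverged, the Markov chain with
transition probabilities $M_{u,v}\varphi(v)/(\rho\varphi(u))$ would be
recurrent. Its positive harmonic functions would be constant, so $\varphi$
would be unique up to a factor. Then $\varphi(v)/\varphi(u)$ would be
$\Gamma$-invariant, and \eqref{mtp} would give
$$
\rho=\frac1{2d}\sum_{v\sim o}
\Big(\frac{\varphi(v)}{\varphi(o)}+\frac{\varphi(o)}{\varphi(v)}\Big)\ge1.
$$
This contradiction proves the first claim.

In both cases $\rho^{-2k}p_{2k}\to0$, so $\mu$ has no atom at $\pm\rho$.
For $0<r<\rho$, split $\delta_v$ into its spectral parts on $\{|x|>r\}$
and $\{|x|\le r\}$. This gives
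$$
q_n\le a_n\,\mu\{|x|>r\}^{1/2}+r^n\sqrt d.
$$
If $B$ reaches the edge, then $r^n=o(a_n)$. Let $n\to\infty$ and then
$r\uparrow\rho$.
\end{proof}

\begin{lemma}\label{sequence}
Let $A_n>0$ and $0\le Q_n\le A_n$, with $\sum Q_n<\infty$. Suppose that
for every $J\ge1$ there is $N>J$ such that
\begin{equation}\label{conv}
A_n\le4\sum_{J\le j\le n/2}Q_jA_{n-j}\qquad\text{for all }n\ge N.
\end{equation}
Then $A_n$ decays exponentially.
\end{lemma}

\begin{proof}
First choose $J$ with $\sum_{j\ge J}Q_j\le1/8$. Summing \eqref{conv} over
$N\le n\le L$ gives
$\sum_{N\le n\le L}A_n\le\frac12\sum_{n\le L}A_n$ for every $L$. Hence
$\sum A_n<\infty$.

Now choose a new $J$ with $\sum_{j\ge J}A_j<1/16$, and take the
corresponding $N$. Put $S_L=\sum_{J\le n\le L}A_ns^n$, where $s>1$ is so
close to $1$ that $S_N\le1/16$. In \eqref{conv} both $j$ and $n-j$ lie
between $J$ and $n-1$, and $Q_j\le A_j$. Therefore
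$$
S_L\le S_N+4S_{L-1}^2\qquad\text{for }L>N.
$$
By induction $S_L\le1/8$ for all $L$, so $A_n=O(s^{-n})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{edge}(a)]
Assume that the noise is localized. By Lemmas \ref{moment} and
\ref{lower}, we have $\kappa=2$ and $a_n\le\sqrt2\,\|Y_n\|_*$ for even
$n$.

The diagonal entries of each $X_k$ vanish, and distinct rows are
independent. So the term $(i,j)$ of \eqref{Yn} has squared norm
$$
\sum_v\ev(X_i)_{o,v}^2\;\ev(X_j)_{v,o}^2\le\min(a_iq_j,\,q_ia_j)^2,
$$
where the second bound uses \eqref{mtp}. Put $A_n=\rho^{-n}a_n$ and
$Q_n=\rho^{-n}q_n$. For fixed $J$ and even $n>2J$ we obtain
$$
A_n\le2\sqrt2\,\Big(\sum_{j<J}A_jQ_{n-j}+\sum_{J\le j\le n/2}Q_jA_{n-j}\Big).
$$

We have $A_n^2=\int(x/\rho)^{2n}d\sigma$, and $B$ reaches the edge. Hence
$A_n$ is nonincreasing and log-convex, and $A_{n+1}/A_n\to1$. By Lemma
\ref{decay}, the first sum above is $o(A_n)$. Thus \eqref{conv} holds for
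large even $n$, even with $3$ in place of $4$. For large odd $n$ it
follows from the case $n-1$, because $A_n\le A_{n-1}$ and
$A_{n-1-j}\le\frac43A_{n-j}$ for $j\le n/2$. By Lemma \ref{sequence},
$A_n$ decays exponentially. This contradicts $A_{n+1}/A_n\to1$.
\end{proof}

\section{Graphs of linear growth}\label{s.linear}

This section contains the proof of Theorem \ref{edge}(b). We begin with
$\Z$, since its noise is a component of the general one.

Let $P_n$ be the law of simple random walk on $\Z$ at time $n$. Writing
$x=\cos\theta$ with $\theta\in[0,\pi]$, we have
\begin{equation}\label{D}
D_n(r):=P_n(r-1)-P_n(r+1)=\frac2\pi\int_{-1}^1x^n\sin(r\theta)\,dx.
\end{equation}
On $\Z$ we have $(X_n)_{u,v}=B_{u,u+1}D_n(v-u)$. For $r\ge1$ and
$z=(\zeta+1/\zeta)/2$ with $0<\zeta<1$, the Green function of $\Z$ gives
$\sum_nD_n(r)z^{-n-1}=2\zeta^r$. Squaring this shows that
$\sum_{i+j=n}D_i(r)D_j(r)=2D_{n+1}(2r)$. Hence
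\begin{equation}\label{yphi}
Y(\phi)_{0,r}=B_{0,1}B_{r,r+1}\,y_\phi(r),\qquad
y_\phi(r)=-\frac4\pi\int_{-1}^1\phi(x)\sin(2|r|\theta)\,dx.
\end{equation}
So $\beta_\Z(\phi,\psi)=\frac12\sum_ry_\phi(r)y_\psi(r)$, and Parseval's
identity gives \eqref{Z}.

\begin{lemma}\label{layers}
Let $G$ have linear growth and be 1-walk-regular. There is a function
$h:G\to\Z$ with $h(o)=0$ and the following properties.
\begin{itemize}
\item[(i)] Each $u$ has $d/2$ neighbors at height $h(u)+1$ and $d/2$
neighbors at height $h(u)-1$.
\item[(ii)] The layers $h^{-1}(r)$ have a common finite size $m$ and
uniformly bounded diameter in $G$.
\item[(iii)] $|h(u)-h(v)|$ is invariant under $\Aut(G)$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the Floquet decomposition. Let $\tau$ be an automorphism with
finitely many orbits. Since $G$ is infinite, connected and locally
finite, all of these orbits are infinite. For $k\in[-\pi,\pi]$, the
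operator $M$ acts on the functions satisfying
$\psi(\tau v)=e^{ik}\psi(v)$ as a finite Hermitian matrix $M(k)$. This
matrix is analytic in $k$, and $M(-k)=\overline{M(k)}$. The operator $M$
on $\ell^2(G)$ is the direct integral of the $M(k)$.

By the maximum principle, $1$ is an eigenvalue of $M(k)$ only for $k=0$,
where it is simple and has a constant eigenfunction. So near $k=0$ the
top eigenvalue $\lambda(k)$ is analytic and even, and it is strictly
decreasing for small $k>0$. Its eigenfunction $\psi_k$, normalized by
$\psi_k(o)=1$, is analytic in $k$. The values $\lambda(k)$ with $k$ near
$0$ account for all of the spectrum near $1$. Consequently, for small
$k>0$, the density of $\cE(\cdot)_{u,v}$ with respect to $\mu$ at the
point $\lambda(k)$ is
$\operatorname{Re}\,\psi_k(u)\overline{\psi_k(v)}$.

The measures $\cE(\cdot)_{u,v}$ are invariant under $\Aut(G)$. Taking
$u=v$ shows that $|\psi_k|=1$ everywhere. It follows that
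$|\psi_k(u)-\psi_k(v)|$ is invariant. By 1-walk-regularity, it takes the
same value on all edges.

Let $h=-i\,\partial_k\psi_k|_{k=0}$. This function is real because
$|\psi_k|=1$, it is harmonic because $\lambda'(0)=0$, and it satisfies
$h(\tau v)=h(v)+1$. Moreover,
$$
|h(u)-h(v)|=\lim_{k\downarrow0}k^{-1}|\psi_k(u)-\psi_k(v)|
$$
is invariant and is constant on edges. This constant is not zero, and we
divide $h$ by it. Now (iii) holds, and (i) follows from harmonicity.

A layer meets each orbit of $\tau$ at most once, so it is finite. Up to
powers of $\tau$ there are finitely many layers, so their diameters are
bounded. Counting the edges between consecutive layers shows that their
sizes agree.
\end{proof}

Let $\Pi$ be the orthogonal projection onto the functions that are
constant on layers. It commutes with $M$ by (i), and with $\Aut(G)$ by
(iii). On its range $M$ acts as simple random walk on $\Z$, so $\rho=1$.
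On the complement there is a spectral gap:
\begin{equation}\label{gap}
\|M(I-\Pi)\|\le\lambda_*\qquad\text{for some }\lambda_*\in(0,1).
\end{equation}
Indeed, if a real $f$ sums to zero on every layer, then
$$
\|f\|^2=\frac1{2m}\sum_{h(u)=h(v)}(f(u)-f(v))^2\le c\,f\cdot(I-M)f,
$$
since vertices of the same layer are joined by paths of bounded length.
Applying this to $(-1)^hf$ gives the same bound with $I+M$.

\begin{proof}[Proof of Theorem \ref{edge}(b)]
The rows of $B$ sum to zero and $G$ is 1-walk-regular, so $\kappa=2$.
Write $B=B'+B''$ with $B'=B\Pi$. Let $\xi_u$ be the sum of $B_{u,w}$ over
the neighbors $w$ at height $h(u)+1$. Then
\begin{equation}\label{Bprime}
(B'M^n)_{u,v}=\frac{\xi_u}m\,D_n(h(v)-h(u)).
\end{equation}
In particular, the diagonals of $B'M^n$ and $B''M^n$ vanish. Row $u$ of
$B'$ has squared norm $2\xi_u^2/m$, so $\omega=\ev\xi_u^2$ does not depend
on $u$. If $\omega=0$, then $B=B''$, and by \eqref{gap} $B$ does not reach
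the edge. Hence $\omega>0$.

Decompose $Y(\phi)=U(\phi)+V(\phi)+Y(\phi;B'',B'')$, where
$$
U(\phi)=Y(\phi;B',B'),\qquad V(\phi)=Y(\phi;B',B'')+Y(\phi;B'',B').
$$
By \eqref{Bprime} and \eqref{yphi},
$U(\phi)_{o,v}=m^{-2}\xi_o\xi_v\,y_\phi(h(v))$. Therefore
\begin{equation}\label{UU}
\langle U(\phi),U(\psi)\rangle=2\omega^2m^{-3}\beta_\Z(\phi,\psi).
\end{equation}
For a lifted environment on $\Z[m]$ we have $B''=0$ and $\omega=m^2$.
Then $\beta=m\beta_\Z$, which is localized.

For the converse, we first show that
\begin{equation}\label{UV}
\langle U(\phi),V(\psi)\rangle=0.
\end{equation}
By Lemma \ref{cont} we may take $\phi$ and $\psi$ to be polynomials. The
matrix $U(\phi)$ is symmetric and the two terms of $V(\psi)$ are
transposes of each other, so by \eqref{mtp} they contribute equally. The
contribution of the second term is a linear combination of sums
$$
\sum_v\ev\big[(B'M^i)_{o,v}(B''M^j)_{o,v}\big]\;
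\ev\big[(B'M^k)_{v,o}(B'M^l)_{v,o}\big].
$$
Both $(B'M^i)_{o,v}$ and the second expectation depend on $v$ only
through $h(v)$, while $(B''M^j)_{o,v}$ sums to zero over each layer. This
proves \eqref{UV}.

Now let $\phi$ be smooth with compact support in $(\lambda_*,1)$. For
$|y|\le\lambda_*$ we have $\phi[x,y]=\phi(x)/(x-y)$ when $x>\lambda_*$,
and $\phi[x,y]=0$ when $x\le\lambda_*$. Put
$$
R_x=\sum_{j\ge0}x^{-j-1}M^j(I-\Pi),\qquad |x|>\lambda_*.
$$
By \eqref{gap}, \eqref{Bprime} and \eqref{D}, we get $Y(\phi;B'',B'')=0$
and $V(\phi)_{o,v}=\int\phi(x)(V_x)_{o,v}\,dx$, where
$$
(V_x)_{o,v}=\frac{2\sin(h(v)\theta)}{\pi m}
\big[\xi_o(BR_x)_{v,o}-\xi_v(BR_x)_{o,v}\big].
$$
The operator norm of $B$ is bounded by a constant, and $R_x$ is
continuous in operator norm. So, by dominated convergence,
$x\mapsto V_x$ is $\|\cdot\|_*$-continuous on $(\lambda_*,1)$.

Assume that the noise is localized, and let $\phi,\psi$ be as above with
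disjoint supports. Then \eqref{UU} vanishes, and with \eqref{UV} we obtain
$$
0=2\beta(\phi,\psi)=\iint\phi(x)\psi(y)\langle V_x,V_y\rangle\,dx\,dy.
$$
Thus $\langle V_x,V_y\rangle=0$ for $x\ne y$. By continuity,
$\|V_x\|_*=0$ for all $x\in(\lambda_*,1)$.

Let $v\sim o$ and $r=h(v)=\pm1$. Since $\sin\theta\ne0$, we have
$\xi_o(BR_x)_{v,o}=\xi_v(BR_x)_{o,v}$ in $L^2$. Both sides are convergent
power series in $1/x$ that agree on an interval. Their first coefficients
give
$$
\xi_oB''_{v,o}=\xi_vB''_{o,v}.
$$
Multiply by $\xi_v$ and average over row $v$. This yields
$B''_{o,v}=t\xi_o$ for a constant $t$. Substituting back and using
independence, we also get $B''_{v,o}=t\xi_v$. Hence
$$
B_{o,v}=(t+r/m)\,\xi_o,\qquad B_{v,o}=(t-r/m)\,\xi_v.
$$
These two variables have the same variance, so $t=0$. Thus
$B_{o,v}=h(v)\xi_o/m$ for every neighbor $v$ of $o$. Summing over the
$d/2$ neighbors at height $1$ gives $d=2m$. So consecutive layers are
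completely joined, that is, $G=\Z[m]$. By invariance every row has the
same form as row $o$, so $B$ is lifted.
\end{proof}

\section{The dichotomy}\label{s.main}

We now deduce the main theorem and its corollary.

\begin{proof}[Proof of Theorem \ref{main}]
On $\Z$ the noise is localized by \eqref{Z}. Conversely, suppose that the
noise is localized. By Lemma \ref{moment},
$\sum_{v\sim o}B_{o,v}M^k_{v,o}=0$ almost surely for all $k$.
Nondegeneracy forces $M^k_{v,o}$ to be the same for all $v\sim o$, so $G$
is 1-walk-regular. By Lemma \ref{reach}, $B$ reaches the edge. Theorem
\ref{edge} now shows that $G$ has linear growth, that $G=\Z[m]$, and that
$B$ is lifted. Then $C$ has rank one, so $d=2$ and $G=\Z$.
\end{proof}

\begin{lemma}\label{positive}
The environment is positive in each of the following cases.
\begin{itemize}
\item[(i)] $C_{v,w}=0$ whenever $v$ and $w$ lie in different orbits of
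the stabilizer $\Gamma_o$.
\item[(ii)] $C_{v,w}\le0$ whenever $v\ne w$.
\end{itemize}
\end{lemma}

\begin{proof}
The matrix $P=\cE(A)$ is positive semidefinite and invariant, and
$\sigma_{o,v}(A)=\sum_{w\sim o}C_{v,w}P_{w,v}$. In case (i), this quantity
is constant as $v$ runs over an orbit $O$. So it equals
$|O|^{-1}\sum_{v,w\in O}C_{v,w}P_{w,v}$, which is nonnegative because
both matrices are positive semidefinite. In case (ii), it equals
$\sum_{w\ne v}C_{v,w}(P_{w,v}-P_{v,v})$. The diagonal of $P$ is constant,
so $P_{w,v}\le P_{v,v}$ and every term is nonnegative.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In case (a), each orbit of the stabilizer on the neighbors of $o$ gives a
vector in the kernel of $C$. By nondegeneracy there is only one orbit,
and Lemma \ref{positive}(i) applies with $\Gamma=\Aut(G)$. In case (b),
Lemma \ref{positive}(ii) applies. Exchangeable rows have covariance
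$C_*=\frac d{d-1}C_0$, which satisfies the conditions of (b).

For (c), note that $\kappa$ and $\beta$ depend on $B$ only through $C$.
The allowed covariances form a convex set containing $C_*$. It is enough
to find a polynomial in $C$ that is nonzero at $C_*$ and vanishes whenever
the noise is localized.

If $G$ is not 1-walk-regular, then localization forces degeneracy, as in
the proof of Theorem \ref{main}. So we may take $\det(C+I-C_0)$. If $G$ is
1-walk-regular, then $\kappa=2$ for every $C$. By (b), there are smooth
$\phi,\psi$ whose supports have product disjoint from $\{x^2=y^2\}$, and
such that $\beta(\phi,\psi)\ne0$ for $C=C_*$. The formula in the proof of
Lemma \ref{cont} shows that $\beta(\phi,\psi)$ is a quadratic form in the
entries of $C$. This is the required polynomial.
\end{proof}

\section{Explicit examples}\label{s.example}

The idea is to confine the perturbation to an invariant subspace on which
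$M$ acts as a multiple of the walk on $\Z$.

\begin{proof}[Proof of Theorem \ref{example}]
Replace each vertex of $\Lambda$ by a triangle, and each edge by all nine
edges between the two corresponding triangles. Call the resulting graph
$\Lambda'$ and its degree $\ell$. Let $G$ have vertex set
$\Z\times\Lambda'$, with $(n,a)\sim(n',a')$ when $|n-n'|=1$ and
$a\sim a'$. Since every vertex of $\Lambda'$ lies in a triangle, $G$ is
connected and quasi-isometric to $\Z\times\Lambda$. The graphs $G_n$ are
built in the same way from long cycles and from finite approximations of
$\Lambda$.

For each $u=(n,a)$, define a random function $\eta_u$ on $\Lambda'$ as
follows. On each triangle adjacent to the triangle of $a$, its values are
a uniform permutation of $\sqrt{3/2}\,(1,0,-1)$. On the two other vertices
of the triangle of $a$, they are $1$ and $-1$ in random order. Elsewhere
$\eta_u=0$. All choices are independent. Put
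$$
B_{u,(n\pm1,a')}=\pm\eta_u(a').
$$
The law of $B$ is invariant under the isometries of $\Z$, the
automorphisms of $\Lambda$, and the permutations within triangles. The
Assumptions hold, and the reflections of $\Z$ give \eqref{orbit}. Entries
over different triangles are independent, and the entries of a row over a
single triangle lie in one orbit of the stabilizer. So $B$ is positive by
Lemma \ref{positive}(i).

The function $\eta_u$ sums to zero on each triangle. It is therefore an
eigenfunction of simple random walk on $\Lambda'$, with eigenvalue
$-1/\ell$. As $M$ is the tensor product of the walks on $\Z$ and on
$\Lambda'$,
$$
(X_j)_{u,(n',a')}=(-1/\ell)^j\,D_j(n'-n)\,\eta_u(a').
$$
Take $o=(0,a)$ and $v=(r,a')$. By \eqref{Yn} and \eqref{yphi},
$$
(Y_j)_{o,v}=(-1/\ell)^j\,y_{x^{j+1}}(r)\,\eta_o(a')\,\eta_v(a).
$$
For $r\ne0$, the product $\eta_o(a')\eta_v(a)$ has variance $1$ for each
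of the $\ell$ neighbors $a'$ of $a$, and it vanishes for all other $a'$.
Summing over $v$ gives
$$
\beta(\phi,\psi)=\ell^3\,\beta_\Z\big(\phi(\cdot/\ell),\psi(\cdot/\ell)\big)
$$
for polynomials, and hence for all smooth functions by Lemma \ref{cont}.
\end{proof}

Taking $\Lambda$ to be $\Z^k$ or a regular tree of degree at least three
gives localized noise on graphs of polynomial growth of any degree
$k+1\ge2$, and on nonamenable graphs. The noise lives on
$[-1/\ell,1/\ell]$, away from the edge of the spectrum, in agreement with
Theorem \ref{edge}(a).

\begin{thebibliography}{99}

\bibitem{AL} D. Aldous and R. Lyons. Processes on unimodular random
networks. \emph{Electron. J. Probab.} 12 (2007), 1454--1508.

\bibitem{CV} D. Cheliotis and B. Vir\'ag. The spectrum of the random
environment and localization of noise. \emph{Probab. Theory Related
Fields} 148 (2010), 141--158. arXiv:0804.4814.

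\bibitem{CS} L. H. Y. Chen and Q.-M. Shao. Normal approximation under
local dependence. \emph{Ann. Probab.} 32 (2004), 1985--2028.

\bibitem{FK} S. Foss and D. Korshunov. Lower limits and equivalences for
convolution tails. \emph{Ann. Probab.} 35 (2007), 366--383.

\bibitem{Ho} L. H\"ormander. \emph{The Analysis of Linear Partial
Differential Operators I}. Springer, 1983.

\bibitem{IS} W. Imrich and N. Seifter. A note on the growth of transitive
graphs. \emph{Discrete Math.} 73 (1988/89), 111--117.

\bibitem{JW} H. A. Jung and M. E. Watkins. Fragments and automorphisms of
infinite graphs. \emph{European J. Combin.} 5 (1984), 149--162.

\bibitem{Klein} A. Klein. Extended states in the Anderson model on the
Bethe lattice. \emph{Adv. Math.} 133 (1998), 163--184.

\bibitem{LO} R. Lyons and S. Oveis Gharan. Sharp bounds on random walk
eigenvalues via spectral embedding. \emph{Int. Math. Res. Not.} (2018).
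arXiv:1211.0589.

\bibitem{PS} L. Pastur and M. Shcherbina. Szeg\"o-type theorems for
one-dimensional Schr\"odinger operator with random potential (smooth
case). arXiv:1809.04813.

\bibitem{Ru} W. Rudin. Limits of ratios of tails of measures.
\emph{Ann. Probab.} 1 (1973), 982--994.

\bibitem{Wo} W. Woess. \emph{Random Walks on Infinite Graphs and Groups}.
Cambridge University Press, 2000.

\end{thebibliography}

\end{document}
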